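# Smoothing–Strichartz estimates for magnetic potentials of critical Coulomb decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiev, Stefanov and Tarulli proved global smoothing–Strichartz estimates in dimension $n\ge3$ for small magnetic potentials such that $|x||A|$ is summable over dyadic shells. We remove the summability condition, and we remove smallness from the time-independent part of the potential. In particular, all Strichartz estimates hold for every static magnetic field with $|B(x)|\le M|x|^{-2}$, with constants depending only on $n$ and $M$. For time-dependent potentials we need no regularity in time, and spatial Hölder regularity of any order greater than $1/2$ suffices. We show that the estimates fail at order $1/2$.

## 1. Introduction

Let $n\ge3$, $D=-i\nabla$ and $p=2n/(n-2)$. For real potentials $A(t,x)$ and $V(t,x)$ put
$$H_{A,V}=(D+A)^2+V=-\Delta+T_A+|A|^2+V,\qquad T_A=A\cdot D+D\cdot A.$$
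We study
$$\partial_tu+iH_{A,V}u=F,\qquad u(0)=f.\tag{1.1}$$

Let $u_k=P_ku$ be the Littlewood–Paley pieces of $u$, with spectrum in $2^{k-1}\le|\xi|\le2^{k+1}$. Let $C_m=\{2^m\le|x|<2^{m+1}\}$ and
$$\|F\|_{\mathcal B}=\sum_{m\in\mathbb Z}2^{m/2}\|F\|_{L^2_tL^2(C_m)},\qquad \|u\|_{\mathcal B'}=\sup_m2^{-m/2}\|u\|_{L^2_tL^2(C_m)}.$$
Up to equivalence of norms, the spaces of [GST] are
$$X=L^1L^2+L^2L^{p'}+Y,\qquad \|F\|_Y^2=\sum_k2^{-k}\|F_k\|_{\mathcal B}^2,$$
$$\|u\|_{X'}^2=\sum_k\big(\|u_k\|_{L^\infty L^2}+\|u_k\|_{L^2L^p}+2^{k/2}\|u_k\|_{\mathcal B'}\big)^2.$$
The *smoothing–Strichartz estimate* is
$$\|u\|_{X'}\le C\big(\|f\|_{L^2}+\|F\|_X\big).\tag{1.2}$$
It contains local smoothing and the Strichartz estimates for all admissible pairs, that is, $2/q+n/r=n/2$ with $2\le q\le\infty$.

### Previous results

Georgiev, Stefanov and Tarulli [GST] proved (1.2) for $V=0$ and
$$\|\nabla A\|_{L^\infty L^{n/2}}+\sup_k\sum_m2^m\|P_{<k}A\|_{L^\infty(\mathbb R\times C_m)}\le\epsilon.\tag{1.3}$$
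The strongest related results known to me in dimension $n\ge3$ are the following.

* **Small time-dependent potentials.** Tataru [Ta] and Marzuola–Metcalfe–Tataru [MMT] also allow variable metrics. They require dyadic summability of $\langle x\rangle|A|$, together with $|\operatorname{div}A|\lesssim\langle x\rangle^{-2}$. Stefanov [St] treats a translation-invariant class that requires integrability in time.
* **Large static potentials.** Erdoğan–Goldberg–Schlag [EGS], Goldberg [Go], D'Ancona–Fanelli–Vega–Visciglia [DFVV], D'Ancona [DA] and [MMT] treat these under spectral or repulsivity conditions. All require at least dyadic summability of $|x||A|$.
* **Coulomb decay.** Jia and Zhang [JZ] proved Strichartz estimates for exactly homogeneous static potentials $A=\mathbf A(\hat x)/|x|$ and $V=a(\hat x)/|x|^2$. They assume that $\mathbf A$ and $a$ are smooth, that $\mathbf A(\hat x)\cdot\hat x=0$, and a positivity condition that implies (1.4) below. They leave the double endpoint open.
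* **Large critical electric potentials, with $A=0$.** Known results assume a virial-type condition [BPST, BM], or that $V$ lies in the closure of $C_c^\infty$ in $L^{n/2,\infty}$ [Mi].
* **Slower decay.** Fanelli and García [FG] showed that Strichartz estimates can fail when $|A|\lesssim|x|^{-\beta}$ with $0<\beta<1$.

### New results

For $0<\alpha<1$ define the scale-invariant norm
$$[A]_\alpha=\operatorname*{ess\,sup}_t\Big(\sup_{x\ne0}|x||A(t,x)|+\sup_{0<|x-y|\le|x|/2}|x|^{1+\alpha}\frac{|A(t,x)-A(t,y)|}{|x-y|^\alpha}\Big).$$
It is finite whenever $|A|\lesssim|x|^{-1}$ and $|\nabla A|\lesssim|x|^{-2}$. For static potentials we use the condition
$$\mathfrak q(u):=\int|(D+A)u|^2+V|u|^2\,dx\ \ge\ \frac1M\int\frac{|u|^2}{|x|^2}\,dx,\qquad u\in C_c^\infty(\mathbb R^n).\tag{1.4}$$
By the diamagnetic and Hardy inequalities, this holds for large $M$ and **every** $A$ if $V\ge-c|x|^{-2}$ with $c<(n-2)^2/4$. In particular it is automatic when $V=0$.

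**Theorem 1.** Let $n\ge3$, $0<\alpha<1$ and $M\ge1$. There are $\epsilon>0$ and $C$, depending only on $n,\alpha,M$, with the following property. Let
$$A=A_0(x)+A_1(t,x)+A_2(t,x),\qquad V=V_0(x)+V_1(t,x)$$
be real and measurable, and assume:

* **(H0)** $[A_0]_\alpha+\||x|^2V_0\|_\infty\le M$, and $(A_0,V_0)$ satisfies (1.4).
* **(H1)** $[A_1]_\alpha+\||x|^2V_1\|_\infty\le\epsilon$.
* **(H2)** $\sum_m2^m\|A_2\|_{L^\infty(\mathbb R\times C_m)}\le\epsilon$, and $\operatorname{div}A_2=d'+d''$ with $\|d'\|_{L^\infty L^{n/2}}+\||x|^2d''\|_\infty\le\epsilon$.
* **(H3)** Either $\alpha>1/2$, or $\operatorname{div}A_0=\operatorname{div}A_1=0$.

Then for $f\in L^2$ and $F\in X$, problem (1.1) has a unique solution $u\in C(\mathbb R;L^2)\cap X'$, and (1.2) holds.

Here $T_Au$ means $\sum_lT_Au_l$, which we show converges in distributions. By Fatou's lemma, (1.3) implies (H2) up to a constant. So the theorem of [GST] is contained in the case $A_0=A_1=0$, $V=0$. The terms $A_0$ and $A_1$ need no summability, homogeneity or transversality.

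**Theorem 2.** Let $n\ge3$. Let $A\in L^2_{\rm loc}(\mathbb R^n)$ and $V$ be real and static, with $|V|\le M|x|^{-2}$ and (1.4). Assume that either

* $[A]_\alpha\le M$ for some $\alpha\in(0,1)$, or
* the distribution $B=dA$ is a function with $|B|\le M|x|^{-2}$.

Let $H$ be the operator defined by the closure of $\mathfrak q$. Then
$$\sup_{z\notin\mathbb R}\big\||x|^{-1}(H-z)^{-1}|x|^{-1}\big\|_{L^2\to L^2}\le C.\tag{1.5}$$
Moreover, solutions of (1.1) satisfy
$$\|u\|_{L^qL^r}\le C\big(\|f\|_{L^2}+\|F\|_{L^{\tilde q'}L^{\tilde r'}}\big)$$
for all admissible $(q,r)$ and $(\tilde q,\tilde r)$, including $q=\tilde q=2$. The constant depends only on $n$ and $M$, and in the first case on $\alpha$.

This contains the $L^2$-level theorem of [JZ] and supplies its missing endpoint. The decay exponent is optimal by [FG]. The Hölder exponent in (H3) is also optimal.

**Theorem 3.** Let $(q,r)$ be admissible with $q<\infty$, and let $\epsilon,K>0$. There is a smooth real $A(t,x)$, supported in $1\le|x|\le2$ and with $[A]_{1/2}\le\epsilon$, such that some solution of (1.1) with $V=F=0$ satisfies $\|u\|_{L^qL^r}>K\|f\|_{L^2}$.

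Theorem 3 also shows that the divergence condition in (H2) cannot be deleted. Our results do not contain those of [St], nor the results above that allow negative eigenvalues or large potentials without Hölder regularity.

### Method

A potential of Coulomb size cannot be absorbed using the local smoothing norm, because the sum over dyadic shells diverges. We first prove (1.2), for potentials of any size, with the extra term $\||x|^{-1}u\|_{L^2L^2}$ on the right. For static potentials, a Carleman estimate removes this term. The resulting bound is stable under small long-range perturbations, because forward and backward waves decay on opposite sides of a hyperplane.

The phase correction in Section 3 is in the tradition of Isozaki–Kitada [IsK] and [St]. The passage from local smoothing to Strichartz estimates by an outgoing parametrix follows the strategy of [Ta]. The use of hyperplane norms, and the exchange of a time cutoff for a spatial one, go back to Ionescu–Kenig [IK]. Section 5 uses the radial energy method of Cardoso–Vodev [CV] and Datchev [Da].

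## 2. Preliminaries

We work on $I=[0,T]$. Implicit constants may depend on $n,\alpha,M$, but never on $T$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R^n)$ or $L^2(I\times\mathbb R^n)$, according to context.

The hypotheses are invariant under rotations, dyadic parabolic rescaling, and the time reversal $u\mapsto\bar u(T-t)$, $A\mapsto-A(T-t)$.

We use standard Littlewood–Paley theory in $L^r$, $1<r<\infty$, and in $L^2(|x|^{\pm2}dx)$. These weights are Muckenhoupt $A_2$ weights because $n\ge3$; see [Ku]. We also use the following case of the Keel–Tao theorem [KT].

> Suppose that operators $U(t)$ from a Hilbert space to $L^2(\mathbb R^n)$ are uniformly bounded, and that $\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-n/2}$. Then $\|U(t)g\|_{L^2L^p}\lesssim\|g\|$, and $G\mapsto\int_{s<t}U(t)U(s)^*G(s)\,ds$ is bounded from $L^1L^2+L^2L^{p'}$ to $L^2L^p$.

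Fix $\delta>0$ with $(n+7)\delta\le1/8$, and put
$$\gamma=\alpha\delta,\qquad\sigma=(1+\gamma)/2.$$
If $\alpha>1/2$, take $\delta$ so small that $\sigma<\alpha$.

### Weighted spaces

Define
$$\|v\|_{Z_k}=2^k\|\langle2^kx\rangle^{-\sigma}v\|,\qquad\|G\|_{Z_k^*}=2^{-k}\|\langle2^kx\rangle^\sigma G\|,$$
$$\|u\|_Z^2=\sum_k\|u_k\|_{Z_k}^2,\qquad\|G\|_{Z^*}^2=\sum_k\|G_k\|_{Z_k^*}^2.$$
We realize $Z$ inside $|x|L^2(I\times\mathbb R^n)$, and $Z^*$ and $Y$ inside $L^2\dot H^{-1}$. The Hilbert spaces $Z$ and $Z^*$ are dual to each other, and $L^2\dot H^1\subset Z$.

For $\phi\in C_c^\infty$ and $\sigma\le s<3/2$,
$$\||x|^{-s}\phi(D)g\|\lesssim\|\langle x\rangle^{-\sigma}g\|,\qquad\|\langle x\rangle^\sigma\phi(D)g\|\lesssim\||x|^sg\|.\tag{2.1}$$
For the first bound, use Schur's test on $|x|\ge1$. On $|x|\le1$, use the pointwise bound $|\phi(D)g|\lesssim\|\langle x\rangle^{-\sigma}g\|$ and $|x|^{-s}\in L^2_{\rm loc}$. The second bound is dual to the first. Rescaling gives
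$$\||x|^{-s}\nabla^ju_l\|\lesssim2^{l(s-1+j)}\|u_l\|_{Z_l},\qquad j=0,1.\tag{2.2}$$

Since $\sigma>1/2$, summing over shells gives $\|v\|_{Z_0}\lesssim\|v\|_{\mathcal B'}$. It also gives, for $L\ge1$,
$$\|v\|_{Z_0}\lesssim L^{1/2-\sigma}\|v\|_{\mathcal B'}+L\||x|^{-1}v\|.$$
Combine these with (2.2) for $s=1$, the weighted Littlewood–Paley inequality, and duality. We obtain
$$\||x|^{-1}u\|\lesssim\|u\|_Z\lesssim\|u\|_{X'},\qquad\|G\|_Y\lesssim\|G\|_{Z^*}\lesssim\||x|G\|,\tag{2.3}$$
$$\|u\|_Z\le\eta\|u\|_{X'}+C_\eta\||x|^{-1}u\|\qquad(\eta>0).\tag{2.4}$$
In particular,
$$\|Wu\|_{Z^*}\lesssim\||x|^2W\|_\infty\|u\|_Z.\tag{2.5}$$

The multipliers $\phi(2^{-k}D)$ are uniformly bounded on $L^2(|x|^{\pm2}dx)$. Hence they map $L^2(C_{m'})$ to $L^2(C_m)$ with norm $O(2^{-|m-m'|})$, and so they are uniformly bounded on $\mathcal B$ and $\mathcal B'$. Writing $x=(x_1,x')$, Hölder's inequality in $x_1$ gives
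$$\|F\|_{L^1_{x_1}L^2_{t,x'}}\lesssim\|F\|_{\mathcal B},\qquad\|u\|_{\mathcal B'}\lesssim\|u\|_{L^\infty_{x_1}L^2_{t,x'}}.\tag{2.6}$$

### Potentials

We have
$$|P_kA|\lesssim[A]_\alpha2^k\langle2^kx\rangle^{-1-\alpha}.\tag{2.7}$$
By scaling it suffices to take $k=0$. For $|x|\le1$ use local integrability of $|x|^{-1}$. For $|x|\ge1$ use the Hölder condition and the vanishing mean of the kernel of $P_0$.

**Lemma 4 (Coulomb gauge).** Under either hypothesis on $A$ in Theorem 2, there is a real $A'$ with $\operatorname{div}A'=0$, $dA'=dA$ and $[A']_\alpha\lesssim M$. In the second case $\alpha\in(0,1)$ is arbitrary. The operators $H_{A,V}$ and $H_{A',V}$ are conjugate by multiplication by a unimodular function.

*Proof.* In both cases $|P_kB|\lesssim M2^{2k}\langle2^kx\rangle^{-1-\alpha}$. Put $A^{(k)}_l=\sum_j\Delta^{-1}\partial_jP_kB_{jl}$, where $B_{jl}=\partial_jA_l-\partial_lA_j$. Then
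$$|A^{(k)}|+2^{-k}|\nabla A^{(k)}|\lesssim M2^k\langle2^kx\rangle^{-1-\alpha}.$$
So $A'=\sum_kA^{(k)}$ satisfies $|A'|\lesssim M|x|^{-1}$. For $|x-y|\le|x|/2$,
$$|A'(x)-A'(y)|\lesssim M|x|^{-1-\alpha}\sum_k2^{-k\alpha}\min(1,2^k|x-y|)\lesssim M|x|^{-1-\alpha}|x-y|^\alpha.$$
Antisymmetry of $B$ gives $\operatorname{div}A'=0$, and $dB=0$ gives $dA'=B$.

Thus $A-A'=\nabla\phi$ with $\phi\in H^1_{\rm loc}$, and $(D+A')e^{i\phi}u=e^{i\phi}(D+A)u$ for $u\in C_c^\infty$. This identity extends to the magnetic Sobolev spaces, in which $C_c^\infty$ is dense [LL, Theorem 7.22]. These spaces are the form domains, since $\mathfrak q(u)\sim\|(D+A)u\|^2$ by (1.4) and the diamagnetic and Hardy inequalities. ∎

Next we smooth $A$. Let $\sum_j\psi(2^{-j}x)=1$ be a dyadic partition of unity, with $\psi$ supported in $1/2\le|x|\le2$. Let $\phi_\ell$ be a standard mollifier supported in $|x|\le\ell$. For $0<h\le1/4$ put
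$$S_hA=\sum_j\psi(2^{-j}x)\,(\phi_{\ell_j}*A),\qquad\ell_j=h2^j\langle2^j\rangle^{-\delta}.$$
Directly from the definition,
$$|A-S_hA|\lesssim h^\alpha[A]_\alpha|x|^{-1}\langle x\rangle^{-\gamma},\qquad|\partial_x^\kappa S_hA|\le C_{h,\kappa}[A]_\alpha|x|^{-1-|\kappa|}\langle x\rangle^{\delta|\kappa|}.\tag{2.8}$$

Take $\chi_0\in C_c^\infty$ equal to $1$ on the unit ball, and set $b=(1-\chi_0(x/R))S_{1/4}A$. The number $R=R(n,\alpha,M)\ge1$ is fixed in Section 3. With $C_\kappa$ independent of $R$,
$$b=0\ \text{ for }|x|\le R,\qquad|\partial_x^\kappa b|\le C_\kappa[A]_\alpha\langle x\rangle^{-1-(1-\delta)|\kappa|}.\tag{2.9}$$
Also $|A-b|\le C_R[A]_\alpha|x|^{-2\sigma}$.

Let $b_k=b_k[A]$ be obtained by rescaling frequency $2^k$ to frequency $1$, applying this construction, and scaling back. It is real and depends linearly on $A$.

**Lemma 5.** Suppose that $\alpha>1/2$ or $\operatorname{div}A=0$. Let $Q=\beta(2^{-k}D)$ with $\beta\in C_c^\infty(1/4<|\xi|<4)$. Then, for some $c>0$,
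$$\|(QT_A-T_{b_k}Q)u_l\|_{Z_k^*}\lesssim[A]_\alpha2^{-c|k-l|}\|u_l\|_{Z_l}.$$

*Proof.* Take $k=0$ and $[A]_\alpha=1$.

Suppose first that $|l|\le5$, and write $QT_A-T_bQ=QT_{A-b}+[Q,T_b]$. By (2.1) and (2.2) with $s=\sigma$,
$$\|QT_{A-b}u_l\|_{Z_0^*}\lesssim\big\||x|^{-\sigma}(|u_l|+|\nabla u_l|)\big\|\lesssim\|u_l\|_{Z_l}.$$
Next, $[Q,T_b]=2[Q,b]\cdot D-i[Q,\operatorname{div}b]$. Both commutators have kernels $O(\langle x-y\rangle^{-N}\langle y\rangle^{-2+\delta})$ for every $N$. This suffices, because $2\sigma\le2-\delta$.

Now suppose that $|l|>5$. Then $Qu_l=0$. By the Fourier supports, we may replace $A$ in $QT_Au_l$ by $\tilde A=\sum_{|j-\max(l,0)|\le4}P_jA$. Put $s=1+\alpha-\sigma\in[\sigma,3/2)$.

If $l<-5$, then $|x|^\sigma|\tilde A|\lesssim|x|^{-s}$ by (2.7). So (2.1) and (2.2) give
$$\|QD\cdot(\tilde Au_l)\|_{Z_0^*}\lesssim2^{l(s-1)}\|u_l\|_{Z_l},\qquad\|Q(\tilde A\cdot Du_l)\|_{Z_0^*}\lesssim2^{ls}\|u_l\|_{Z_l}.$$
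If $l>5$, then $|x|^s|\tilde A|\lesssim2^{l(1-s)}\langle2^lx\rangle^{-\sigma}$. So (2.1) gives
$$\|QD\cdot(\tilde Au_l)\|_{Z_0^*}\lesssim2^{-ls}\|u_l\|_{Z_l},\qquad\|Q(\tilde A\cdot Du_l)\|_{Z_0^*}\lesssim2^{-l(s-1)}\|u_l\|_{Z_l}.$$

When $\alpha>1/2$ we have $s>1$, and all four bounds decay. When $\operatorname{div}A=0$ we have $D\cdot(\tilde Au_l)=\tilde A\cdot Du_l$, and we use the better bound in each case. ∎

Also $2^{-k}\|T_{b_k}u_k\|\lesssim[A]_\alpha\|u_k\|_{Z_k}$. Hence, under the hypothesis of Lemma 5, $T_Au=\sum_lT_Au_l$ defines a bounded operator $Z\to L^2\dot H^{-1}$. It agrees with the usual definition on $L^2\dot H^1$.

## 3. The estimate at unit frequency

Put $L_b=\partial_t+i(-\Delta+T_b)$. Let $|v|_c$ be the $L^2_{t,x'}$ norm of $v$ on $\{x_1=c\}$, and let $c_\pm=\max(\pm c,0)$. Define
$$\mathsf S=L^\infty L^2\cap L^2L^p\cap L^\infty_{x_1}L^2_{t,x'},\qquad\mathsf N=L^1L^2+L^2L^{p'}+L^1_{x_1}L^2_{t,x'}.$$

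**Proposition 6.** There are $\rho=\rho(n)\in(0,1/8]$ and $R=R(n,\alpha,M)$ with the following property. Let $b$ be real and satisfy (2.9), with $[A]_\alpha$ replaced by $2M$. Let $v\in C(I;L^2)$ have spectrum in $B(\mu e_1,\rho)$, where $1/2\le\mu\le2$. Suppose that $L_bv=G\in L^1L^2$. Then:

(a) $\|v\|_{\mathsf S}\lesssim\|v(0)\|+\|G\|_{\mathsf N}$.

(b) If $v(0)=0$, then $|v|_c+|\nabla v|_c\lesssim(1+c_-)^{-\gamma/2}\|G\|_{Z_0^*}$. If $v(T)=0$, the same holds with $c_+$ in place of $c_-$.

*Proof.* The norm $\|v\|_{\mathsf S}$ is finite by Bernstein's inequality. The hypotheses are preserved by the symmetry
$$v\mapsto\bar v(T-t,-x),\qquad b\mapsto b(T-t,-x).\tag{3.1}$$

**Step 1: flux through a hyperplane.** Take $R$ so large that $|b|\le1/4$. The equation gives
$$\partial_t|v|^2+2\operatorname{div}\big(\operatorname{Re}(\bar vDv)+b|v|^2\big)=2\operatorname{Re}(\bar vG).\tag{3.2}$$
The function $(D_1-\mu)v$ is the convolution of $v$ with a kernel of size $O(\rho^{n+1}\langle\rho x\rangle^{-n-2})$. Integrating (3.2) over $I\times\{x_1<c\}$ therefore gives
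$$\tfrac14|v|_c^2\le\tfrac12\|v(0)\|^2+\iint_{x_1<c}|Gv|+C_n\rho|v|_c\int\rho\langle\rho y\rangle^{-3}|v|_{c-y}\,dy.$$

For $L\ge1$ let $\omega(c)=\min(L,(1+c_-)^{\gamma/2})$ and $J=\sup_c\omega(c)|v|_c<\infty$. We have $\omega(c)\le(1+|y|)^{1/2}\omega(c-y)$. So the last term above, multiplied by $\omega(c)^2$, is at most $C_n\rho^{1/2}J^2$. Fix $\rho$ small enough to absorb it. Then
$$J^2\lesssim\sup_c\ \omega(c)^2\Big(\|v(0)\|^2+\iint_{x_1<c}|Gv|\Big).\tag{3.3}$$

Since $\omega$ is nonincreasing,
$$\iint_{x_1<c}|Gv|\le\|G\|_{Z_0^*}\frac{J}{\omega(c)}\|\langle x_1\rangle^{-\sigma}\|_{L^2(-\infty,c)}\lesssim\frac{J\|G\|_{Z_0^*}}{\omega(c)^2}.$$
If $v(0)=0$, we get $J\lesssim\|G\|_{Z_0^*}$. Let $L\to\infty$. The bound for $\nabla v$ follows, because $\nabla v$ is the convolution of $v$ with a fixed Schwartz function. Together with (3.1), this proves (b).

Put $\mathfrak e=\|v\|_{L^\infty L^2}+\sup_c|v|_c$. From (3.3) with $L=1$, and from (3.2) integrated over all of space,
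$$\mathfrak e^2\lesssim\|v(0)\|^2+\|G\|_{\mathsf N}\|v\|_{\mathsf S}.$$
To prove (a), it is therefore enough to show that
$$\|v\|_{L^2L^p}\lesssim\mathfrak e+\|G\|_{\mathsf N}.\tag{3.4}$$

**Step 2: the phase.** Let $\Omega=B(\mu e_1,2\rho)$. On $\Omega$ we have $\xi_1\ge1/4$ and $|\xi|\le9/4$. For $x_1\ge R$ and $\xi\in\Omega$ define
$$\Phi(t,x,\xi)=\int_t^T2\xi\cdot b\big(\tau,x+2(\tau-t)\xi\big)\,d\tau.$$
This function is Lipschitz in $t$, and $(\partial_t+2\xi\cdot\nabla_x)\Phi=-2\xi\cdot b$ for almost every $t$.

For $s\ge0$ we have $|x+2s\xi|\ge x_1+s/2$. Thus, for $j=1,2$ and $|\kappa|\le n+5$,
$$|\partial_\xi^\kappa\nabla_x^j\Phi|\lesssim\int_0^\infty(x_1+s)^{-1-j+\delta(j+|\kappa|)}\,ds\lesssim x_1^{-j+1/8}.\tag{3.5}$$
The transport equation then gives $|\partial_\xi^\kappa\partial_t\Phi|\lesssim x_1^{-7/8}$. These constants do not depend on $R$.

Let $\chi(x_1)$ be smooth and real, equal to $0$ for $x_1\le R$ and to $1$ for $x_1\ge R+1$. Put $e_\xi=e^{i(x\cdot\xi-t|\xi|^2+\Phi)}$. A computation gives $L_b(\chi e_\xi)=r\,e_\xi$, where
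$$r=\chi\big(i|\nabla\Phi|^2+\Delta\Phi+2ib\cdot\nabla\Phi+\operatorname{div}b\big)+2\chi'\,(\xi+\nabla\Phi+b)\cdot e_1-i\chi''.$$
Hence $|\partial_\xi^\kappa r|\le C_Rx_1^{-3/2}$ for $|\kappa|\le n+5$.

**Step 3: kernel bounds.** Call $a(t,x,\xi)$ an *amplitude* if it is continuous in $x$, is supported in $x_1\ge R$ and in a fixed compact subset of $\Omega$, and satisfies $|\partial_\xi^\kappa a|\lesssim1$ for $|\kappa|\le n+5$. Put
$$U_a(t)g=(2\pi)^{-n/2}\int e_\xi\,a\,g(\xi)\,d\xi.$$
For two amplitudes $a,a'$, the kernel of $U_a(t)U_{a'}(s)^*$ is
$$K=(2\pi)^{-n}\int e^{i\Psi}a(t,x,\xi)\overline{a'(s,y,\xi)}\,d\xi,$$
where
$$\Psi=(x-y)\cdot\xi-(t-s)|\xi|^2+\Theta,\qquad\Theta=\Phi(t,x,\xi)-\Phi(s,y,\xi).$$
Let $\Lambda=|t-s|+|x-y|$. The half-space is convex, so (3.5) gives $|\partial_\xi^\kappa\Theta|\le CR^{-7/8}\Lambda$ for $|\kappa|\le n+5$. We now fix $R$ so that $CR^{-7/8}$ is sufficiently small.

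Suppose that $|x-y|\ge9|t-s|$, or that $(t-s)(x_1-y_1)\le0$. Then $|x-y-2(t-s)\xi|\gtrsim\Lambda$ on $\Omega$, and so $|\nabla_\xi\Psi|\gtrsim\Lambda$. Integration by parts gives, in these two cases,
$$|K|\lesssim\langle\Lambda\rangle^{-n-4}.\tag{3.6}$$

In all cases,
$$|K|\lesssim\langle t-s\rangle^{-n/2}.\tag{3.7}$$
To see this, we may assume that $\tau=|t-s|\ge1$ and $\Lambda\le10\tau$. The derivatives of $\Psi$ of orders $2$ to $n+5$ are $O(\tau)$, and its Hessian is within $\tau$ of $-2(t-s)\mathrm{Id}$. So $\nabla_\xi\Psi$ is injective on $\Omega$, with Jacobian at least $\tau^n$ in absolute value. Integrate by parts $n+1$ times with the operator $(\tau+|\nabla_\xi\Psi|^2)^{-1}(\tau-i\nabla_\xi\Psi\cdot\nabla_\xi)$. This gives
$$|K|\lesssim\int_\Omega(1+|\nabla_\xi\Psi|^2/\tau)^{-(n+1)/2}\,d\xi\lesssim\tau^{-n/2}.$$

By (3.6) with $t=s$ and Schur's test, the operators $U_a(t)$ are uniformly bounded on $L^2$. By (3.7), the Keel–Tao theorem applies to them.

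**Step 4: sources on hyperplanes.** We claim that
$$\Big\|\int_0^tU_a(t)U_{a'}(s)^*G(s)\,ds\Big\|_{L^2L^p}\lesssim\|G\|_{L^1_{x_1}L^2_{t,x'}}.\tag{3.8}$$
By Minkowski's inequality it suffices to treat $G=g(s,y')\delta(y_1-c)$, with $g\in L^2$, uniformly in $c$. Put $g_c=\int_IU_{a'}(s)^*G(s)\,ds$. Estimate (3.6) with $x_1=y_1=c$ and Schur's test give $\|g_c\|\lesssim\|g\|$.

The indicator functions $1_{s<t}$ and $1_{x_1>c}$ differ only where $(t-s)(x_1-c)\le0$, and (3.6) applies there. So the integral in (3.8) equals $1_{x_1>c}U_a(t)g_c$ plus a term bounded by
$$C\iint\big\langle|t-s|+|x_1-c|+|x'-y'|\big\rangle^{-n-4}|g(s,y')|\,ds\,dy'.$$
The first term is bounded in $L^2L^p$ by Keel–Tao, and the second by Young's inequality. This proves (3.8).

**Step 5: proof of (3.4).** Choose a real $\beta\in C_c^\infty(\Omega)$ equal to $1$ on $B(\mu e_1,\rho)$. Let $U=U_{\chi\beta}$, and let $a'=x_1^{3/2}r\beta$, which is an amplitude.

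For $g\in L^2$, the function $U(t)g$ belongs to $L^\infty H^2\cap W^{1,\infty}L^2$, because its derivatives are again given by amplitudes. Differentiate $\langle v(t),U(t)g\rangle$ and use the symmetry of $-\Delta+T_b$. We obtain
$$U(t)^*v(t)=U(0)^*v(0)+\int_0^t\Big(U(s)^*G+U_{a'}(s)^*\big(1_{x_1\ge R}\,x_1^{-3/2}v\big)\Big)ds.$$
Apply $U(t)$. Keel–Tao and (3.8) give
$$\|UU^*v\|_{L^2L^p}\lesssim\mathfrak e+\|G\|_{\mathsf N}.$$

The kernel of $U(t)U(t)^*-\chi^2\beta^2(D)$ is
$$(2\pi)^{-n}\chi(x_1)\int e^{i(x-y)\cdot\xi}\Big(\chi(y_1)\,i\Theta\int_0^1e^{i\theta\Theta}d\theta+\chi(y_1)-\chi(x_1)\Big)\beta^2\,d\xi.$$
Here $s=t$. Both $\partial_\xi^\kappa\Theta$ and $\chi(y_1)-\chi(x_1)$ are $O(\langle x-y\rangle^2\langle y_1\rangle^{-7/8})$. Integrating by parts as in (3.6), we see that this kernel is $O(\langle x-y\rangle^{-n-2}\langle y_1\rangle^{-7/8})$. Hence
$$\|UU^*v-\chi^2v\|_{L^2L^p}\lesssim\|\langle x_1\rangle^{-7/8}v\|\lesssim\mathfrak e.$$

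This proves (3.4) on $x_1\ge R+1$. By (3.1) it also holds on $x_1\le-R-1$. On the remaining slab, $v=\beta(D)v$ gives $\|v\|_{L^2L^p}\lesssim\|\langle x_1\rangle^{-1}v\|\lesssim\mathfrak e$. ∎

## 4. An estimate for potentials of any size

In this section assume that $[A]_\alpha+\||x|^2V\|_\infty\le2M$, and that $\alpha>1/2$ or $\operatorname{div}A=0$. Put $W=|A|^2+V$.

Call $u$ a *$Z$-solution* of (1.1) if $u\in Z$, each $u_k$ lies in $C(I;L^2)$ with $u_k(0)=f_k$, and the equation holds in distributions.

Cover $\{1/2\le|\xi|\le2\}$ by finitely many balls of radius $\rho$ with centres in this annulus. Choose real smooth functions $\beta_\nu$, supported in these balls, with $\sum_{k,\nu}\beta_\nu(2^{-k}\xi)^2=1$ for $\xi\ne0$. From now on $Q$ ranges over the operators $\beta_\nu(2^{-k}D)$, and $k$ denotes the scale of $Q$.

For a $Z$-solution,
$$L_{b_k}Qu=QF+G_Q,\qquad\sum_Q\|G_Q\|_{Z_k^*}^2\lesssim\|u\|_Z^2.\tag{4.1}$$
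Indeed, $G_Q=-i(QT_A-T_{b_k}Q)u-iQ(Wu)$, and the bound follows from Lemma 5 and (2.5).

**Proposition 7.** Every $Z$-solution with $f\in L^2$ and $F\in X$ belongs to $C(I;L^2)\cap X'$, and
$$\|u\|_{X'}\lesssim\|f\|+\|F\|_X+\||x|^{-1}u\|.$$

*Proof.* Let $\mathsf S_Q$ and $\mathsf N_Q$ be the spaces $\mathsf S$ and $\mathsf N$, rescaled and rotated to match $Q$. By (2.6), Minkowski's inequality, and the Littlewood–Paley inequality in $L^{p'}$ (note that $p'<2$),
$$\|u\|_{X'}^2\lesssim\sum_Q\|Qu\|_{\mathsf S_Q}^2,\qquad\sum_Q\|QF\|_{\mathsf N_Q}^2\lesssim\|F\|_X^2.$$
Also $\|G_Q\|_{\mathsf N_Q}\lesssim\|G_Q\|_{Z_k^*}$. The right side of (4.1) lies in $L^1L^2$, since $I$ is bounded. Proposition 6(a) now gives
$$\|u\|_{X'}\lesssim\|f\|+\|F\|_X+\|u\|_Z<\infty.$$
In particular, $\sum_ku_k$ converges in $C(I;L^2)$. Apply (2.4) with $\eta$ small. ∎

## 5. The uniform resolvent estimate

We prove (1.5). By Lemma 4, after enlarging $M$, we may assume that $[A]_\alpha\le M$ and $\operatorname{div}A=0$. Then $\mathfrak q(u)\sim\|\nabla u\|^2$, and the form domain is $H^1$.

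By scaling, let $z=E+i\varepsilon$ with $|z|=1$. Let $f\in C_c^\infty(\mathbb R^n\setminus0)$ and $u=(H-z)^{-1}f$. Then $u\in H^1\cap H^2_{\rm loc}(\mathbb R^n\setminus0)$ and
$$\mathfrak q(u)-z\|u\|^2=\langle f,u\rangle.$$
It suffices to prove
$$\||x|^{-1}u\|^2\lesssim\||x|f\|^2+|\langle f,u\rangle|.\tag{5.1}$$

If $E\le1/2$, then $\big|\mathfrak q(u)-z\|u\|^2\big|\ge\mathfrak q(u)/2$, and (5.1) follows from (1.4). So assume $E\ge1/2$. The real and imaginary parts of the identity above give
$$|\varepsilon|\,\|u\|_{H^1}^2\lesssim|\langle f,u\rangle|.\tag{5.2}$$

**Near the origin.** Put $r_0=(32M)^{-1/2}$ and $\mathcal R=\{3r_0\le|x|\le4r_0\}$. Let $\zeta$ be a cutoff equal to $1$ on $|x|\le3r_0$ and supported in $|x|\le4r_0$. Then
$$\mathfrak q(\zeta u)=E\|\zeta u\|^2+\operatorname{Re}\langle f,\zeta^2u\rangle+\|u\nabla\zeta\|^2.$$
By (1.4), $\|\zeta u\|^2\le\frac12\mathfrak q(\zeta u)$. Hence
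$$\int_{|x|\le3r_0}\big(|\nabla u|^2+|x|^{-2}|u|^2\big)\,dx\lesssim\||x|f\|^2+\|u\|_{L^2(\mathcal R)}^2.\tag{5.3}$$

**A Carleman estimate for $r=|x|>r_0$.** We choose three parameters in this order: $h$ small, $\tau\ge1$ large, and $R_*$ large. Constants $C$ are independent of all three. Constants $C_*$ may depend on them.

Put $b=S_hA$, $a=A-b$ and $c_n=(n-1)(n-3)/4$. Since $\operatorname{div}a=-\operatorname{div}b$,
$$H=\big((D+b)^2-c_nr^{-2}\big)+2a\cdot(D+b)+\tilde V,\qquad\tilde V=i\operatorname{div}b+|a|^2+V+c_nr^{-2}.$$
By (2.8), for $r\ge r_0$,
$$|a|\le Ch^\alpha r^{-1}\langle r\rangle^{-\gamma},\qquad|\nabla b|+|\tilde V|\le K_hr^{-3/2}.\tag{5.4}$$

Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Define $\varphi$, $m$ and $\omega$ on $[r_0,\infty)$ by
$$\varphi'=\tau\,\vartheta\Big(\frac{\log r}{\log R_*}\Big),\quad\varphi(2r_0)=0,\qquad m=\frac{(1+r/R_*)^{-\gamma}}r,\qquad\omega'=m\omega,\quad\omega(r_0)=1.$$
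Both $\varphi$ and $\omega$ are bounded.

Let $\phi(r\theta)=\int_1^rb(s\theta)\cdot\theta\,ds$. The one-form $b-d\phi$ has no radial component. It is therefore a family $\mathfrak b(r)$ of one-forms on $S^{n-1}$. The derivative $\mathfrak b'$ is the contraction of $db$ with $\partial_r$, so $|\mathfrak b'|\le CK_hr^{-1/2}$ in the metric of the unit sphere. Put $\mathcal D=-i\nabla_\theta+\mathfrak b(r)$.

For $v\in C_c^\infty(|x|>r_0)$, let $y$ and $\tilde f$ be the products of $v$ and $(H-z)v$, respectively, with $r^{(n-1)/2}e^{\varphi+i\phi}$. We regard them as functions of $r$ with values in $L^2(S^{n-1})$, whose norm we denote by $\|\cdot\|_\circ$. Put
$$\Lambda=r^{-1}\|\mathcal Dy\|_\circ,\qquad\mathcal N^2=\|y'\|_\circ^2+(1+\varphi'^2)\|y\|_\circ^2+\Lambda^2.$$
In polar coordinates the equation becomes
$$-y''+2\varphi'y'+(\varphi''-\varphi'^2-z)y+r^{-2}\mathcal D^*\mathcal Dy=g,$$
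where, by (5.4),
$$\|g-\tilde f\|_\circ\le Ch^\alpha m\mathcal N+K_hr^{-3/2}\|y\|_\circ.$$

Consider $\mathcal E=\|y'\|_\circ^2+(E+\varphi'^2-\varphi'')\|y\|_\circ^2-\Lambda^2$. Differentiating and using the equation gives
$$\mathcal E'=4\varphi'\|y'\|_\circ^2+\frac2r\Lambda^2+(\varphi'^2-\varphi'')'\|y\|_\circ^2-\frac2{r^2}\operatorname{Re}\langle\mathcal Dy,\mathfrak b'y\rangle_\circ-2\operatorname{Re}\langle g+i\varepsilon y,y'\rangle_\circ.$$
We have $\varphi'\ge0$, $\varphi''\le0$, $m\le1/r$ and $E\ge1/2$. Hence
$$\begin{aligned}\frac{(\omega\mathcal E)'}\omega\ge{}&\frac m2\mathcal N^2-Ch^\alpha m\mathcal N^2-CK_hr^{-3/2}\mathcal N\|y\|_\circ-|(\varphi'^2-\varphi'')'|\,\|y\|_\circ^2\\&-2\big(\|\tilde f\|_\circ+|\varepsilon|\|y\|_\circ\big)\|y'\|_\circ.\end{aligned}$$

Each of the three negative terms on the first line can be made at most $m\mathcal N^2/12$.

* For the first term, fix $h$ small.
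* For the second, it suffices that $K_hr^{-3/2}m^{-1}(1+\varphi'^2)^{-1/2}$ be small. This quantity is at most $CK_h/\tau$ for $r\le\sqrt{R_*}$, and at most $CK_hR_*^{-1/4}$ for $r\ge\sqrt{R_*}$.
* The third term is supported in $\sqrt{R_*}\le r\le R_*$. There $|(\varphi'^2-\varphi'')'|\le C\tau^2m/\log R_*$.

So these bounds hold for every large $\tau$, provided $R_*$ is large in terms of $\tau$. Now $\int(\omega\mathcal E)'\,dr=0$, and Cauchy–Schwarz gives
$$\int\omega m\,e^{2\varphi}|v|^2\,dx\le C\int\frac\omega m\,e^{2\varphi}|(H-z)v|^2\,dx+C_*|\varepsilon|\|v\|_{H^1}^2.\tag{5.5}$$

**Conclusion.** Let $\zeta_1$ be smooth, supported in $r>r_0$, and equal to $1$ for $r\ge2r_0$. Estimate (5.5) applies to $v=\zeta_1u$. Indeed, it extends by density to compactly supported $H^2$ functions. A further cutoff at radius $L$ contributes at most $C_*L^{\gamma-1}\|u\|_{H^1}^2$ to the integral on the right, and this tends to $0$.

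The term $[H,\zeta_1]u$ is supported in $r_0\le r\le2r_0$, where $\varphi\le0$. On $[r_0,4r_0]$ we have $\omega\sim m\sim1$, uniformly in $\tau$ and $R_*$. Thus (5.2), (5.3) and (5.5) give
$$\int_{r\ge2r_0}\omega m\,e^{2\varphi}|u|^2\,dx\le C\|u\|_{L^2(\mathcal R)}^2+C_*\big(\||x|f\|^2+|\langle f,u\rangle|\big).$$
On $\mathcal R$ we have $\varphi\ge\tau r_0$. Fix $\tau$ large enough to absorb the first term on the right, and then fix $R_*$. Since $m\gtrsim r^{-2}$, the resulting estimate and (5.3) give (5.1). This proves (1.5). ∎

## 6. Proofs of Theorems 1 and 2

Until Step 3 assume that $A_2=0$, and take $\epsilon\le1$. Write $H=H_{A,V}$, $H_0=H_{A_0,V_0}$, $W_0=|A_0|^2+V_0$ and $L=\partial_t+iH$.

**Step 1: an a priori bound.** We claim that, if $\epsilon$ is small, every $Z$-solution with $f=0$ and $F\in Z^*$ satisfies
$$\|u\|_{X'}\lesssim\|F\|_{Z^*}.\tag{6.1}$$

Take $g\in C_c^\infty((0,T)\times(\mathbb R^n\setminus0))$ with $\||x|g\|=1$, and put
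$$w(t)=-\int_t^\infty e^{-i(t-s)H_0}g(s)\,ds.$$
Then $w\in C(\mathbb R;H^1)$, $\partial_tw+iH_0w=g$, and $w=0$ for $t\ge T$.

For $\varepsilon>0$, the Fourier transform in time of $e^{\varepsilon t}w$ is, up to a unimodular constant, a resolvent of $H_0$ applied to that of $e^{\varepsilon t}g$. Use (1.5) and Plancherel's theorem, and let $\varepsilon\to0$. This is Kato's argument [Ka], and it gives $\||x|^{-1}w\|\lesssim1$. Proposition 7, with time reversed, and (2.3) now yield
$$\|w\|_Z+\|g\|_{Z^*}\lesssim1.$$

We have the identity
$$\langle u,g\rangle=-\langle F,w\rangle+i\langle(H-H_0)u,w\rangle.\tag{6.2}$$
To justify it, integrate $\frac d{dt}\langle\Pi_Ju,w\rangle$ over $I$, where $\Pi_J=\sum_{|k|\le J}P_k$. The boundary terms vanish and the Laplacians cancel. Then let $J\to\infty$. This is legitimate because $\Pi_Ju\to u$ in $Z$, the operators $H+\Delta$ and $H_0+\Delta$ are bounded from $Z$ to $L^2\dot H^{-1}$, and $w\in L^2(I;H^1)$.

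Insert $\sum_QQ^2=1$ in the last term of (6.2). We have $H-H_0=T_{A_1}+W-W_0$ and $|W-W_0|\lesssim\epsilon|x|^{-2}$. So Lemma 5 for $A_1$ and (2.5) give
$$|\langle(H-H_0)u,w\rangle|\lesssim\epsilon\|u\|_Z\|w\|_Z+\sum_Q\big|\langle T_{b_k[A_1]}Qu,Qw\rangle\big|.$$

Fix $Q$, and rescale and rotate to the setting of Proposition 6. Then
$$|T_{b_k[A_1]}Qu|\lesssim\epsilon\langle x_1\rangle^{-1}\big(|Qu|+|\nabla Qu|\big).$$
The function $Qu$ vanishes at $t=0$, and $Qw$ vanishes at $t=T$. By Proposition 6(b), the first decays as $x_1\to-\infty$ and the second as $x_1\to+\infty$. Since
$$\int_{\mathbb R}\langle c\rangle^{-1}(1+c_-)^{-\gamma/2}(1+c_+)^{-\gamma/2}\,dc<\infty,$$
we obtain
$$\big|\langle T_{b_k[A_1]}Qu,Qw\rangle\big|\lesssim\epsilon\,\|L_{b_k[A]}Qu\|_{Z_k^*}\,\|L_{b_k[A_0]}Qw\|_{Z_k^*}.$$

Sum over $Q$, using (4.1) for both $u$ and $w$. Then (6.2) gives $|\langle u,g\rangle|\lesssim\|F\|_{Z^*}+\epsilon\|u\|_Z$. Taking the supremum over $g$,
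$$\||x|^{-1}u\|\lesssim\|F\|_{Z^*}+\epsilon\|u\|_Z.$$
For small $\epsilon$, Proposition 7 and (2.3) give (6.1). In particular, $Z$-solutions are unique.

**Step 2: existence and general data.** Let $\mathcal T$ consist of the functions $w$ whose spatial Fourier transform lies in $C_c^\infty([0,T)\times(\mathbb R^n\setminus0))$. For $w\in\mathcal T$ we have $Lw\in Z^*$, by Lemma 5 and (2.5). The time-reversed form of (6.1) therefore gives
$$|\langle f,w(0)\rangle+\langle F,w\rangle|\lesssim(\|f\|+\|F\|_X)\|w\|_{X'}\lesssim(\|f\|+\|F\|_X)\|Lw\|_{Z^*}.$$
By the Hahn–Banach theorem there is $u\in Z$ with $\|u\|_Z\lesssim\|f\|+\|F\|_X$ and
$$\langle u,Lw\rangle=-\langle f,w(0)\rangle-\langle F,w\rangle\qquad(w\in\mathcal T).$$

Thus $u$ solves the free equation weakly, with datum $f$ and source
$$F-i(T_A+W)u\in L^1L^2+L^2\dot H^{-1}.$$
The operator $\partial_t-i\Delta$ maps $\mathcal T$ onto $\mathcal T$. So each $u_k$ is given by the free Duhamel formula, and $u$ is a $Z$-solution. Proposition 7 and (2.3) give (1.2).

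**Step 3: the term $A_2$.** Adding $A_2$ changes $H$ by
$$\mathcal P=T_{A_2}+2(A_0+A_1)\cdot A_2+|A_2|^2.$$
We show that $\|\mathcal Pu\|_X\lesssim\epsilon\|u\|_{X'}$. The terms of order zero are $O(\epsilon|x|^{-2})$, so (2.3) and (2.5) handle them.

Put $d=\operatorname{div}A_2$. From $T_{A_2}=2D\cdot A_2+id=2A_2\cdot D-id$ we get
$$T_{A_2}u=2\sum_kP_k\big(D\cdot(A_2u_{\ge k-3})+A_2\cdot Du_{<k-3}\big)+i\,d\,u-2i\sum_kP_k(d\,u_{<k-3}).$$

Since $\|A_2v\|_{\mathcal B}\le\epsilon\|v\|_{\mathcal B'}$, the contribution of $u_l$ to the $k$th term of the first sum has $\mathcal B$ norm at most
$$C\epsilon\,2^{k/2}\,2^{-|k-l|/2}\,\big(2^{l/2}\|u_l\|_{\mathcal B'}\big).$$
So this sum is $O(\epsilon\|u\|_{X'})$ in $Y$.

For the part $d'$ of $d$, Hölder's inequality bounds $d'u$ in $L^2L^{p'}$. In $P_k(d'u_{<k-3})$ only frequencies of $d'$ comparable to $2^k$ contribute. As in [GST], the Littlewood–Paley and maximal inequalities give
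$$\Big\|\sum_kP_k(d'u_{<k-3})\Big\|_{L^2L^{p'}}\lesssim\Big\|\Big(\sum_k|P_kd'|^2\Big)^{1/2}\Big\|_{L^\infty L^{n/2}}\Big\|\sup_k|u_{<k}|\Big\|_{L^2L^p}\lesssim\epsilon\|u\|_{X'}.$$

For the part $d''$, (2.5) bounds $d''u$ in $Z^*$. Use (2.1) with $s=\sigma$ and (2.2) with $s=2-\sigma$. For $l<k$ they give
$$\|P_k(d''u_l)\|_{Z_k^*}\lesssim\epsilon\,2^{(l-k)(1-\sigma)}\|u_l\|_{Z_l}.$$
So the remaining sum is $O(\epsilon\|u\|_Z)$ in $Z^*$.

This proves the bound on $\mathcal P$. By Step 2 and the contraction principle in $C(I;L^2)\cap X'$, Theorem 1 holds on $[0,T]$. The constants do not depend on $T$. Uniqueness and time reversal give the result on $\mathbb R$. ∎

**Proof of Theorem 2.** Estimate (1.5) was proved in Section 5. The Strichartz norms are gauge invariant, so by Lemma 4 we may assume that $\operatorname{div}A=0$ and $[A]_\alpha\lesssim M$.

For $f\in H^1$ and $F\in C_c^\infty$, the solution given by $e^{-itH}$ lies in $C(I;H^1)$. It is therefore the unique $Z$-solution, and it satisfies (1.2). By interpolation, $X'\subset L^qL^r$ and $L^{\tilde q'}L^{\tilde r'}\subset X$. The result follows by density. ∎

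## 7. Proof of Theorem 3

We superpose many weak, nearly resonant travelling waves. Together they act as a potential well.

Choose a real $\zeta\in C_c^\infty(1<|x|<2)$ so large that $-\Delta-\zeta^2$ has a negative ground state energy $E$. Let $\psi$ be the normalized ground state. It is smooth, positive and exponentially decaying. Put $g=\zeta\psi$.

Let $\eta>0$ be small, let $N$ be an integer with $d:=N\eta^2\ge1$, and let $\lambda$ be large. For $1\le j\le N$ put
$$\lambda_j=2^j\lambda,\qquad\theta_j=\lambda_jx_1-(\lambda_j^2-d\lambda_j)t.$$
Define
$$\chi=\psi^{-1}(g+2d^{-1}D_1g),\qquad A=\eta\,e_1\sum_{j=1}^N\lambda_j^{-1/2}\big(\chi e^{i\theta_j}+\bar\chi e^{-i\theta_j}\big).$$
Then $\chi=\zeta+O(1/d)$ in $C^1$. Hence $|A|\lesssim\eta$ and
$$|A(t,x)-A(t,y)|\lesssim\eta\sum_j\lambda_j^{-1/2}\min(1,\lambda_j|x-y|)\lesssim\eta|x-y|^{1/2},$$
uniformly in $N$ and $\lambda$. Fix $\eta$ so that $[A]_{1/2}\le\epsilon$.

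Let $\mathcal L_0=-i\partial_t-\Delta-E$ and $\mathcal L=\mathcal L_0+T_A+|A|^2$. For phases $\theta=\kappa x_1-\omega t$ and $\theta'=\kappa'x_1-\omega't$, and functions $h(x)$ and $c(x)$,
$$\mathcal L_0(e^{i\theta}h)=e^{i\theta}(\kappa^2-\omega+2\kappa D_1-\Delta-E)h,\tag{7.1}$$
$$T_{e_1ce^{i\theta'}}(e^{i\theta}h)=e^{i(\theta+\theta')}\big((2\kappa+\kappa')ch+2cD_1h+hD_1c\big).\tag{7.2}$$
Below, $O_N(\cdot)$ denotes a bound in $L^\infty_tL^2_x$ as $\lambda\to\infty$ with $N$ fixed.

Put
$$U_1=-\frac\eta d\sum_j\lambda_j^{-1/2}e^{i\theta_j}g.$$
Using $(d+2D_1)g=d\chi\psi$ and $N\eta^2=d$, we compute
$$\begin{aligned}\mathcal L_0\psi&=\zeta g,\\T_A\psi&=\eta\sum_j\lambda_j^{1/2}\big(\chi e^{i\theta_j}-\bar\chi e^{-i\theta_j}\big)\psi+O_N(\lambda^{-1/2}),\\\mathcal L_0U_1&=-\eta\sum_j\lambda_j^{1/2}\chi e^{i\theta_j}\psi+O_N(\lambda^{-1/2}),\\T_AU_1&=-\bar\chi g+\Sigma+O_N(\lambda^{-1}).\end{aligned}$$
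Here $\Sigma$ is a sum of terms with phases $\theta_j+\theta_l$, or $\theta_j-\theta_l$ with $j\ne l$, whose amplitudes are bounded as $\lambda\to\infty$. Also $|A|^2(\psi+U_1)=O_N(\lambda^{-1})$.

The terms with phase $\theta_j$ cancel. Therefore
$$\mathcal L(\psi+U_1)=(\zeta-\bar\chi)g+\sum_\theta e^{i\theta}h_\theta+O_N(\lambda^{-1/2}).$$
The sum is finite. Each $h_\theta$ is supported in $\operatorname{supp}\zeta$ and has $C^2$ norm at most $C_N\lambda^{1/2}$. The phases that occur are $-\theta_j$, $\theta_j+\theta_l$, and $\theta_j-\theta_l$ with $j\ne l$. Up to errors bounded by $C_N\lambda$, the corresponding values of $\kappa^2-\omega$ are
$$2\lambda_j^2,\qquad2\lambda_j\lambda_l,\qquad2\lambda_l(\lambda_l-\lambda_j).$$
So $|\kappa^2-\omega|\ge\lambda^2$ for all these phases when $\lambda$ is large. Set
$$U=\psi+U_1-\sum_\theta\frac{e^{i\theta}h_\theta}{\kappa^2-\omega}.$$
By (7.1) and (7.2),
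$$U=\psi+O_N(\lambda^{-1/2}),\qquad\|\mathcal LU\|_{L^\infty L^2}\le\frac{C_0}d+C_N\lambda^{-1/2},$$
where $C_0$ depends only on $\zeta$.

The potential $A$ is smooth with bounded derivatives, so it generates a unitary propagator. Let $u$ be the solution with $u(0)=\psi$, and compare it with $e^{-iEt}U$ by Duhamel's formula. For $\lambda$ large,
$$\|u(t)-e^{-iEt}\psi\|_{L^2}\le\tfrac12\qquad\text{for }0\le t\le\frac d{4C_0}.$$
On this interval $|\langle u(t),\psi\rangle|\ge1/2$, and so $\|u(t)\|_{L^r}\ge(2\|\psi\|_{L^{r'}})^{-1}$. Hence
$$\|u\|_{L^qL^r}\gtrsim(N\eta^2)^{1/q}.$$
This exceeds $K$ when $N$ is large. ∎
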